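# Arbitrary Center of Mass Momentum Dependent Interactions at Minimal Effective Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that laser dressing of a magnetic Feshbach resonance can give the inverse scattering length of two ultracold atoms an essentially arbitrary continuous dependence on their center of mass (CoM) momentum, without changing the one-atom Hamiltonian. We also find the exact price. The smallest molecular weight, which sets the added effective range, is a constant times the operator Lipschitz norm of the prescribed function divided by the momentum transfer. No finite network of laser-coupled levels does better, and we construct networks that approach this value. In the dilute limit one added molecular level suffices.

*Introduction.* The interaction of two atoms normally does not depend on how fast the pair moves. Jie and Zhang showed that it can, if a magnetic Feshbach resonance (MFR) is dressed by two Raman beams with different directions [1]. In this letter we ask which interactions

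$$
H_{\rm 2b}=\frac{\mathbf p_1^2}{2m_1}+\frac{\mathbf p_2^2}{2m_2}+\frac{2\pi}{\mu}\,a(\mathbf P)\,\delta(\mathbf r)\,\partial_r\, r
\tag{1}
$$

can be produced in this way, and at what cost ($\hbar=1$). Here $\mathbf P$ is the CoM momentum, $\mathbf r$ the relative coordinate and $\mu$ the reduced mass. We answer both questions at the two-body level.

Our approach replaces the single Raman transition by a network of molecular levels with different Doppler shifts. Interference in the network shapes $a(\mathbf P)$.

Earlier work on this mechanism uses the three-level dark-state scheme of Wu and Thomas [2]. He, Hu and Liu applied its Doppler-sensitive version to Fulde-Ferrell pairing [3]. Qin *et al.* derived its range parameter and universal relations [4]. In these works $a$ is essentially a linear-fractional function of one component of $\mathbf P$, so it is monotonic between poles and cannot be even or isotropic. Chiral interactions have also been realized by dressing the atoms themselves [5], which changes their dispersion. To our knowledge, neither the attainable set of functions nor the minimal range has been determined.

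*Three-dimensional (3D) s-wave scattering length.* As in Ref. [1], the open channel is coupled to one bound state $|\phi_\alpha\rangle$. We add finitely many bound states $|\phi_j\rangle$ with no direct coupling to the open channel. Each beam has wave number $k_L$ and drives only its own bound-bound transition.

We assign each level a momentum offset $\mathbf q_j$ and a frequency $\omega_j$, both zero for $\alpha$. A beam that takes level $l$ to level $j$ carries $\mathbf q_j-\mathbf q_l$ and $\omega_j-\omega_l$. Then $\mathbf P$ is conserved in a rotated frame, where the added levels have the Hamiltonian

$$
H(\mathbf P)=H_0+\mathbf P\cdot\mathbf V-\tfrac i2\Gamma,\qquad \mathbf V={\rm diag}(\mathbf q_j)/M .
\tag{2}
$$

Here $M$ is the total mass, $H_0$ is Hermitian, and $\Gamma\ge0$ is the diagonal matrix of decay rates. Let $b$ be the vector of couplings to $\alpha$. At collision energy $E=k^2/2\mu$,

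$$
a(E,\mathbf P)\equiv-\frac{\tan\delta}{k}=a_{\rm bg}-\frac{C}{\nu+\Sigma-E},\qquad
\Sigma(E,\mathbf P)=b^\dagger[E-H(\mathbf P)]^{-1}b .
\tag{3}
$$

In terms of the usual MFR parameters, $\nu=(\delta\mu)(B-B_0)$ and $C=(\delta\mu)a_{\rm bg}\Delta_B>0$. Two added levels give Eq. (8) of Ref. [1].

Write $\eta(\mathbf P)=1/a(0,\mathbf P)$ and $\rho_\alpha=1/(2\mu C)$. We define

$$
c=-H(\mathbf P)^{-1}b,\qquad x=\sqrt{\rho_\alpha}\,(1-a_{\rm bg}\eta)\,c,\qquad \rho(\mathbf P)=|x|^2 .
\tag{4}
$$

The length $\rho$ is the weight of the added levels when the open-channel radial function tends to $1-r/a$. For $\Gamma=0$ the effective range is

$$
r_e=-2\rho_\alpha(1-a_{\rm bg}\eta)^2-2\rho .
\tag{5}
$$

If instead all added levels decay at one rate $\Gamma$, then ${\rm Im}\,\eta=\mu\Gamma\rho$. Thus $\rho$ measures both the departure from Eq. (1) and the exposure to molecular loss. It is the cost we minimize.

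The key relation compares two CoM momenta, with primes referring to $\mathbf P'$:

$$
\eta-\eta'^*=-2\mu\; x'^\dagger\big[(\mathbf P-\mathbf P')\cdot\mathbf V-i\Gamma\big]\,x .
\tag{6}
$$

It is the analogue, for CoM momentum, of the Wronskian identity behind Wigner's causality bound [6]. All proofs are in the supplementary material.

*Minimal effective range.* Let $\mathcal D$ be a compact set of CoM momenta. Let the target $\eta$ be real and continuous on $\mathcal D$, with $a\ne a_{\rm bg}$ there. For distinct points $\mathbf P_1,\dots,\mathbf P_N\in\mathcal D$, form the diagonal matrices $\hat{\mathbf P}={\rm diag}(\mathbf P_i)$ and $\hat\eta={\rm diag}(\eta(\mathbf P_i))$. Define

$$
\|\eta\|_{\mathcal D}=\sup\frac{\|[\hat\eta,X]\|}{\max_{|\mathbf n|=1}\|[\mathbf n\cdot\hat{\mathbf P},X]\|},
\tag{7}
$$

where the supremum runs over all such point sets and all non-diagonal $N\times N$ matrices $X$. On a line, this is the known operator Lipschitz seminorm [7].

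Consider all networks with $|\mathbf q_j|\le Q$, where $Q\ge2k_L$. Say that a network has accuracy $\epsilon$ if its complex inverse scattering length $\tilde\eta$ obeys $|\tilde\eta-\eta|\le\epsilon$ on $\mathcal D$. The accuracy therefore includes spontaneous emission.

Our main result is that **networks of accuracy $\epsilon$ exist for every $\epsilon>0$, and**

$$
\boxed{\;\lim_{\epsilon\to0}\ \inf_{\text{accuracy }\epsilon}\ \max_{\mathbf P\in\mathcal D}\rho(\mathbf P)=\frac{M}{2\mu Q}\,\|\eta\|_{\mathcal D}\;}
\tag{8}
$$

The equality includes the case where both sides are infinite. The lower bound also holds for coupled channels with finite-range potentials. Equation (8) has three consequences.

(i) Two points in Eq. (7) show that $\|\eta\|_{\mathcal D}$ is at least the maximal slope of $\eta$. For equal masses, a two-beam scheme thus has $\max\rho\ge\max|\nabla\eta|/k_L$, however strong its lasers are.

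(ii) Increasing $Q$ removes this limit. At any fixed accuracy, the added energy dependence can be made arbitrarily small on any bounded energy interval. Equation (1) is then realized for every target, up to the range of the undressed MFR. For example, $\eta=(\eta_0^2+\mu P^2/M)^{1/2}$ makes the dimer energy $P^2/2M-\eta^2/2\mu$ flat on $\mathcal D$, while the atoms remain free.

(iii) The slope alone does not determine the cost. On the ball $P\le P_0$ we have:

| Target $\eta$ | $\lVert\eta\rVert_{\mathcal D}$ |
|---|---|
| $P_x$ | $1$ |
| $P_x^2$ | $2P_0$ |
| $P^2$ | between $2P_0$ and $2\sqrt3P_0$ |
| $\sin(\mathbf d\cdot\mathbf P+\varphi)$ | at most $\lvert\mathbf d\rvert$ |
| $\lvert P_x\rvert$ | $\infty$ |

The last entry is the theorem of McIntosh and Kato that $|x|$ is not operator Lipschitz [8]. At fixed $Q$, a kink can therefore be approached only with diverging $\rho$, although its slope is bounded.

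*Realization with one added level.* The networks behind Eq. (8) can need many levels. In a dilute gas, momentum states of a single level $\beta$ can take their place, as in the momentum-state lattices of Gadway [9]. Raman beam pairs create a static $\alpha$-$\beta$ coupling $W(\mathbf R)$, where $\mathbf R$ is the CoM position. Bragg beam pairs create a static potential $U(\mathbf R)$ for $\beta$. Two-photon processes supply the required wave vectors if $Q<k_L$.

Let $\|\eta\|_{\mathcal D}<\infty$ and $Qa_{\rm bg}<1$. The dilute limit is $t\to0$ for the target $t\,\eta(\mathbf P/t)$ on $t\mathcal D$, at collision energies $O(t^2)$. This scaling leaves the norm (7) unchanged. Let $\alpha$ and $\beta$ decay at a weak rate proportional to $t^{3/2}$.

Then for every $\epsilon>0$ and all small enough $t$, there are finite sums of plane waves $W$ and $U$ that give

$$
|\tilde\eta-t\,\eta(\mathbf P/t)|\le\epsilon t,\qquad
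\rho\le\frac{M}{2\mu Q}\|\eta\|_{\mathcal D}+\epsilon .
\tag{9}
$$

Translational symmetry is only approximate here. Collisions that change $\mathbf P$ are counted in ${\rm Im}\,\tilde\eta$, which is $O(t^{3/2})$.

*3D ultracold Fermi gas.* Four beams already go beyond the two-beam scheme. We use the $^{40}$K parameters of Refs. [1,4]: $a_{\rm bg}=174a_0$, $\Delta_B=8$ G, $\delta\mu=1.68\mu_B$, $k_L=8.2\times10^6\,{\rm m}^{-1}$, and excited-state decay rate $\gamma=2\pi\times6$ MHz. They give $\rho_\alpha\approx28a_0$. The numbers below are evaluations of the closed formulas in Sec. IV.

First, two dark-state transitions in series give $Q=4k_L$. Choose dark-state weights $1:3:11$ for $\alpha$ and the two added ground-state levels. This reproduces the slope of a two-beam scheme with $(\Omega_\alpha/\Omega_\beta)^2=25$, the ratio in Fig. 2(a) of Ref. [1]. The quantity $\rho/(1-a_{\rm bg}\eta)^2$ falls from $690a_0$ to $390a_0$, below the limit for any two-beam scheme with that slope. The photon loss rises by 26%.

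Second, two mirror-image Raman transitions with offsets $\pm2k_L\mathbf e_x$ give an even function. We take $T_F=125$ nK and $B-B_0=-\Delta_B/30$. The couplings are $\Omega_\alpha=2\pi\times50$ MHz and $\Omega_\beta=2\pi\times10$ MHz, and the one-photon detuning is $\Delta=-2\pi\times2.66$ GHz. Then

$$
{\rm Re}\,a(P_x)\simeq a_{\rm bg}\left[1+30\,\frac{1-u^2}{1+2u^2}\right],\qquad u\simeq\frac{P_x}{4k_F}.
\tag{10}
$$

The scattering length falls from $5400a_0$ at $P_x=0$ to $2800a_0$ at $P_x=\pm2k_F$, crossing $k_Fa=1$ on both sides. The loss coefficient is at most about $5\times10^{-12}\,{\rm cm^3/s}$. The estimate used in Ref. [1] then gives a lifetime of about $0.12$ s. The maximal weight is $\rho\approx2700a_0$, or $k_F\rho\approx0.65$. This is not negligible, but it is within 25% of the optimum (8).

*Quasi one dimensional (quasi-1D) ultracold Fermi gas.* In a harmonic waveguide with transverse length $b_\perp$, the 1D scattering length is $a_{\rm 1D}=-b_\perp^2\eta/2+1.4603\,b_\perp/2$ [1,10]. Here $\eta$ is evaluated at the transverse zero-point energy, which can be absorbed in the detunings.

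Our construction then needs only $\mathbf n=\pm\mathbf e_x$, and the beams can be axial if $Q$ is a multiple of $2k_L$. It gives any continuous $a_{\rm 1D}(P_x)$ for which $a\ne a_{\rm bg}$. For equal masses the minimal weight is $4\|a_{\rm 1D}\|_{\mathcal D}/(Qb_\perp^2)$. In particular, one can prescribe several momenta at which confinement-induced resonances occur, where Ref. [1] obtains one.

*Summary and discussion.* We have extended Doppler control of an MFR from one family of functions to arbitrary continuous targets, and found the exact minimal cost.

The constructions assume selective bound-bound couplings, as Ref. [1] does. We have not optimized the number of beams or their intensities, and both grow as the accuracy improves. The examples do not identify specific molecular levels, and they omit relaxation in collisions with a third atom. The least number of beams for a given accuracy remains open.

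## SUPPLEMENTARY MATERIAL

We first derive the scattering formulas, then prove Eqs. (8) and (9), and finally give the formulas used for $^{40}$K. The separation and realization steps in Secs. II.B and II.C adapt standard methods for Schur multipliers and Pick interpolation [7,11]. We prove the versions we need.

### I. Proof of Eqs. (3), (5) and (6)

The undressed zero-range MFR has $a(E)=a_{\rm bg}-C/(\nu-E)$ [3]. The added levels couple only to $\alpha$, so eliminating them replaces $\nu$ by $\nu+\Sigma$. This gives Eq. (3), or equivalently

$$
\frac{1}{a(E,\mathbf P)-a_{\rm bg}}=\frac{E-\nu-\Sigma}{C}.
\tag{S1}
$$

For $\Gamma=0$ we have $\partial_E\Sigma=-|c|^2$ at $E=0$. With $r_e=-\mu^{-1}\partial_E(1/a)$, this gives Eq. (5).

At $E=0$ we have $Hc=-b$ and $\Sigma=b^\dagger c$. Therefore

$$
\Sigma-\Sigma'^*=c'^\dagger\big[H(\mathbf P)-H(\mathbf P')^\dagger\big]c
=c'^\dagger\big[(\mathbf P-\mathbf P')\cdot\mathbf V-i\Gamma\big]c .
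\tag{S2}
$$

Equation (S1) gives $\eta-\eta'^*=-(1-a_{\rm bg}\eta)(1-a_{\rm bg}\eta'^*)(\Sigma-\Sigma'^*)/C$, and Eq. (6) follows. Setting $\mathbf P'=\mathbf P$ yields ${\rm Im}\,\eta=\mu\,x^\dagger\Gamma x$.

For finite-range potentials, take the radial Hamiltonian $-\partial_r^2/2\mu+\mathcal U(r)+\mathbf P\cdot\mathbf V-i\Gamma/2$. Here $\mathcal U$ is any Hermitian matrix potential with one open channel, whose offset is zero. Let $\psi$ be the zero-energy solution whose open component tends to $1-\eta r$. The Wronskian of $\psi'^*$ and $\psi$ at infinity is $\eta'^*-\eta$. Green's identity then gives Eq. (6), with $x$ replaced by $\psi$ and the inner product including $\int dr$. Section II.A applies unchanged, with $\rho$ the weight in channels of nonzero offset.

### II. Proof of Eq. (8)

#### A. Lower bound

Take a network of accuracy $\epsilon$, points $\mathbf P_i$ and a matrix $X$. Let $D_j$ be the diagonal matrix with entries $x_j(\mathbf P_i)$, and let $\tilde\eta$ also denote ${\rm diag}(\tilde\eta(\mathbf P_i))$. Multiplying Eq. (6) entrywise by $X$ gives

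$$
\tilde\eta^\dagger X-X\tilde\eta=-2\mu\sum_jD_j^\dagger\Big(\frac{[\mathbf q_j\cdot\hat{\mathbf P},X]}{M}+i\Gamma_jX\Big)D_j .
\tag{S3}
$$

The Cauchy-Schwarz inequality implies $\|\sum_jD_j^\dagger B_jD_j\|\le\max_j\|B_j\|\,\|\sum_jD_j^\dagger D_j\|$ for any matrices $B_j$. We also have

$$
\sum_jD_j^\dagger D_j={\rm diag}(\rho(\mathbf P_i)),\qquad \mu\sum_j\Gamma_jD_j^\dagger D_j={\rm Im}\,\tilde\eta\le\epsilon .
$$

Hence

$$
\|[\hat\eta,X]\|\le\frac{2\mu Q}{M}\,\max_{\mathcal D}\rho\;\max_{\mathbf n}\|[\mathbf n\cdot\hat{\mathbf P},X]\|+4\epsilon\|X\| .
\tag{S4}
$$

Let $\epsilon\to0$ at fixed points and fixed $X$, and then take the supremum. This proves the lower bound.

#### B. Factorization at finitely many momenta

Assume $L=\|\eta\|_{\mathcal D}<\infty$. Choose distinct points $\mathbf P_1,\dots,\mathbf P_N\in\mathcal D$ such that every point of $\mathcal D$ lies within $h$ of one of them. Write $\eta_i=\eta(\mathbf P_i)$. We claim that there are finitely many unit vectors $\mathbf n_j$ and real numbers $w_{ji}$ with

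$$
\eta_i-\eta_l=\sum_j\mathbf n_j\cdot(\mathbf P_i-\mathbf P_l)\,w_{ji}w_{jl},\qquad \sum_jw_{ji}^2=L .
\tag{S5}
$$

Consider the convex cone generated by the pairs $(A,d)$ with $A_{il}=\mathbf n\cdot(\mathbf P_i-\mathbf P_l)w_iw_l$ and $d_i=w_i^2$. The generators with $|w|=1$ form a compact set in the plane $\sum_id_i=1$, so the cone is closed.

If Eq. (S5) has no solution, a hyperplane separates its data from the cone. That is, there are a real antisymmetric matrix $\Phi$ and real numbers $p_i$ such that

$$
\sum_{il}\Phi_{il}\,\mathbf n\cdot(\mathbf P_i-\mathbf P_l)w_iw_l\le\sum_ip_iw_i^2\quad\text{for all }\mathbf n,w,
$$

$$
\sum_{il}\Phi_{il}(\eta_i-\eta_l)>L\sum_ip_i .
$$

The first inequality forces $p_i\ge0$. A small increase makes every $p_i$ positive and preserves both inequalities.

Set $X_{il}=\Phi_{il}/\sqrt{p_ip_l}$. The matrix $[\mathbf n\cdot\hat{\mathbf P},X]$ is real symmetric, and the first inequality for $\pm\mathbf n$ bounds its norm by 1. The second inequality shows that the expectation value of $[\hat\eta,X]$ in the vector $(\sqrt{p_i})$ exceeds $L$. This contradicts Eq. (7) and proves the claim.

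#### C. A Hamiltonian for the sampled momenta

Fix any $\nu$. By Eq. (S1), the required shift is $S(\mathbf P)=-\nu-C\eta/(1-a_{\rm bg}\eta)$. Introduce one level for each $j$ in Eq. (S5), with $\mathbf q_j=-Q\mathbf n_j$. Define vectors $y_i$ with components

$$
(y_i)_j=\Big(\frac{M}{2\mu Q\rho_\alpha}\Big)^{1/2}\frac{w_{ji}}{1-a_{\rm bg}\eta_i}.
$$

With $S_i=S(\mathbf P_i)$, Eq. (S5) becomes

$$
S_i-S_l=(\mathbf P_i-\mathbf P_l)\cdot y_l^\dagger\mathbf Vy_i .
\tag{S6}
$$

Append $N$ more levels $e_1,\dots,e_N$ with arbitrary offsets of length $Q$, and replace $y_i$ by $y_i+se_i$ with $s>0$. Equation (S6) still holds, and the $y_i$ are now linearly independent. The vector $b=\sum_iS_ie_i/s$ satisfies $b^\dagger y_i=S_i$.

Let $Y$ have columns $y_i$, and let $Z$ have columns $-b-(\mathbf P_i\cdot\mathbf V)y_i$. Equation (S6) says precisely that $Y^\dagger Z$ is Hermitian. With $Y^+=(Y^\dagger Y)^{-1}Y^\dagger$, define

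$$
H_0=ZY^++(ZY^+)^\dagger-(Y^+)^\dagger(Y^\dagger Z)Y^+ .
\tag{S7}
$$

This matrix is Hermitian and obeys $H_0Y=Z$. For $H=H_0+\mathbf P\cdot\mathbf V$ we therefore have

$$
H(\mathbf P_i)y_i=-b,\qquad S_i=-y_i^\dagger H(\mathbf P_i)y_i .
\tag{S8}
$$

#### D. Control between the sampled momenta

The matrix $H(\mathbf P)$ may be singular, which could produce unwanted resonances. We remove them by adding a mirror copy of the network, with offsets $-\mathbf q_j$:

$$
\tilde H(\mathbf P)=\begin{pmatrix}H(\mathbf P)&\lambda\\ \lambda&-H(\mathbf P)\end{pmatrix},\qquad
\tilde b=\begin{pmatrix}b\\0\end{pmatrix},\qquad\lambda>0 .
\tag{S9}
$$

The square $\tilde H^2$ consists of two diagonal blocks $H^2+\lambda^2$. Hence $\|\tilde H^{-1}\|\le1/\lambda$ for every $\mathbf P$. At $\mathbf P_i$, Eq. (S8) gives

$$
|\tilde c|^2=y_i^\dagger\frac{H^2}{H^2+\lambda^2}y_i\le|y_i|^2,\qquad
|\tilde\Sigma-S_i|=\Big|y_i^\dagger\frac{\lambda^2H}{H^2+\lambda^2}y_i\Big|\le\frac\lambda2|y_i|^2 .
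$$

Let $v=Q/M$ and $|\mathbf P-\mathbf P_i|\le h$. The resolvent identity and Eq. (S2) then give

$$
|\tilde c(\mathbf P)|\le\Big(1+\frac{vh}\lambda\Big)|y_i|,\qquad
|\tilde\Sigma(0,\mathbf P)-S_i|\le\Big[\frac\lambda2+vh\Big(1+\frac{vh}\lambda\Big)\Big]|y_i|^2 .
\tag{S10}
$$

By construction,

$$
|y_i|^2=\frac{ML}{2\mu Q\rho_\alpha(1-a_{\rm bg}\eta_i)^2}+s^2 ,
$$

which is bounded independently of $h$. Now let $s$, $\lambda$ and $h/\lambda$ tend to zero. Since $S$ is uniformly continuous, $\tilde\Sigma\to S$ and $\tilde\eta\to\eta$ uniformly on $\mathcal D$. Equations (4) and (S10) give $\limsup\max\rho\le ML/(2\mu Q)$.

#### E. One-photon couplings and spontaneous emission

It remains to build this Hermitian network from photons of wave number $k_L$. Any offset in the ball of radius $Q\ge2k_L$ can be joined to zero by an even number of steps of length $k_L$ inside the ball. To see this, take pairs of radial steps until $|\mathbf q|\le2k_L$, and finish with two steps forming an isosceles triangle.

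We can therefore replace each off-diagonal element $J$, including those of $\tilde b$, by its own chain of $p$ new levels, with $p$ odd. These levels alternate between excited states, which decay at rate $\gamma$, and ground states. Give them a common detuning $\Delta$, and give all $p+1$ links the strength $\sigma\Delta$.

Let $T$ be the $p\times p$ adjacency matrix of the chain. Its Hamiltonian minus $E$ is $\Delta(1+\sigma T)+O(1)$, where the remainder contains $E$, $\gamma$ and the Doppler shifts. Eliminating the chain adds the terms

$$
-\sigma^2\Delta\,[(1+\sigma T)^{-1}]_{mm'}+O(\sigma^2),\qquad m,m'\in\{1,p\},
$$

to the block of its two end levels.

The leading diagonal terms are real constants. They are cancelled by retuning the frequencies and, for $\alpha$, the magnetic field. The leading off-diagonal term has modulus $\Delta\sigma^{p+1}/\det(1+\sigma T)$. We choose $\Delta$ to make this equal to $|J|$, and fix the phase with one beam.

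As $\sigma\to0$, all remaining corrections, including loss, are $O(\sigma^2)$. So is the weight in the chains. Because $\tilde H$ has the gap $\lambda$, both $\Sigma$ and $\rho$ converge uniformly for $\mathbf P\in\mathcal D$ and $|E|\le\lambda/2$. This proves Eq. (8) for finite $L$. For infinite $L$, Eq. (8) follows from Sec. II.A.

#### F. Continuous targets, contact limit and examples

The identity

$$
[e^{i\mathbf d\cdot\hat{\mathbf P}},X]=i\int_0^1 d\tau\; e^{i\tau\mathbf d\cdot\hat{\mathbf P}}\,[\mathbf d\cdot\hat{\mathbf P},X]\,e^{i(1-\tau)\mathbf d\cdot\hat{\mathbf P}}
$$

gives the sine entry of the table. Thus trigonometric polynomials have finite norm. They are dense in the continuous functions on $\mathcal D$, so every target is attainable to any accuracy.

For consequence (ii), rescale the gapped network as $(H_0,\mathbf q_j,b)\to(\xi H_0,\xi\mathbf q_j,\sqrt\xi\,b)$. Then $\Sigma(E,\mathbf P)\to\Sigma(E/\xi,\mathbf P)$ and $\rho\to\rho/\xi$. As $\xi\to\infty$, the added energy dependence vanishes uniformly on bounded intervals.

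The finite lower bounds in the table are the maximal slopes. The upper bound for $P_x$ is immediate. The one for $P_x^2$ follows from $[\hat P_x^2,X]=\{\hat P_x,[\hat P_x,X]\}$.

For $P^2$, take the six directions $\pm\mathbf e_m$ ($m=x,y,z$) with $w_{\pm m}=(z\pm P_m/z)/\sqrt2$ and $z^2=P_0/\sqrt3$. They satisfy the first relation in Eq. (S5), with $\sum w^2\le2\sqrt3P_0$. The Cauchy-Schwarz estimate of Sec. II.A gives the stated bound.

### III. Proof of Eq. (9)

Take the gapped network of Sec. II.D for $a_{\rm bg}=\nu=0$, with errors below $\epsilon/2$. We drop the tildes and write its offsets as $Q\mathbf n_j$. The gap allows us to perturb the directions slightly so that

$$
|\mathbf n_j+\mathbf n_l-\mathbf n_m|^2-1=2(\mathbf n_j-\mathbf n_m)\cdot(\mathbf n_l-\mathbf n_m)\ne0\quad\text{for }m\notin\{j,l\}.
\tag{S11}
$$

This excludes only a set of measure zero. The case $j=l$ ensures that the directions are distinct.

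Set $B=B_0$, and give $\beta$ the internal energy $-Q^2/2M$ in the rotated frame. Choose $\mathbf q_j\parallel\mathbf n_j$ with $q_j^2=Q^2+2Mt(H_0)_{jj}$, and take

$$
W(\mathbf R)=t\sum_jb_je^{i\mathbf q_j\cdot\mathbf R},\qquad
U(\mathbf R)=t\sum_{j\ne l}(H_0)_{jl}\,e^{i(\mathbf q_j-\mathbf q_l)\cdot\mathbf R}.
\tag{S12}
$$

Let $\alpha_{\mathbf g}$ and $\beta_{\mathbf g}$ denote states of CoM momentum $\mathbf P+\mathbf g$. Define $E_{\mathbf g}=E-g^2/2M-\mathbf g\cdot\mathbf P/M=k_{\mathbf g}^2/2\mu$, and call the common decay rate $\Gamma\propto t^{3/2}$. After eliminating the open channel, the inverse propagators are

$$
\alpha_{\mathbf g}:\ \ E_{\mathbf g}+\frac{ik_{\mathbf g}C}{1+ik_{\mathbf g}a_{\rm bg}}+\frac{i\Gamma}2,\qquad\quad
\beta_{\mathbf g}:\ \ E_{\mathbf g}+\frac{Q^2}{2M}+\frac{i\Gamma}2 .
$$

Let $\mathcal A$ be this diagonal operator minus the couplings (S12), acting on all states except $\alpha_{\mathbf 0}$. Its imaginary part is at least $\Gamma/2$, so $\|\mathcal A^{-1}\|\le2/\Gamma$. The exact amplitudes and the shift of $\alpha_{\mathbf 0}$ are $c_{\rm ex}=\mathcal A^{-1}tb$ and $\Sigma_{\rm ex}=tb^\dagger c_{\rm ex}$.

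By Eq. (S11), the block of $\mathcal A$ on the states $\beta_{\mathbf q_j}$ is $-tH(\mathbf P/t)+i\Gamma/2+O(t^2)$. Solving this block gives $c(\mathbf P/t)+O(t^{1/2})$. That solution leaves a residual of order $t$ on finitely many other states, of two kinds:

- The states $\beta_{\mathbf g}$ with $\mathbf g=\mathbf q_j+\mathbf q_l-\mathbf q_m$ and $m\notin\{j,l\}$. By Eq. (S11), their inverse propagators have nonzero limits as $t\to0$.
- The states $\alpha_{\mathbf g}$ with $\mathbf g=\mathbf q_j-\mathbf q_l$ and $j\ne l$. Here $k_{\mathbf g}\to i\kappa$ with $0<\kappa\le Q$, because $\mu/M\le1/4$. The inverse propagator tends to $-\kappa^2/2\mu-\kappa C/(1-\kappa a_{\rm bg})<0$.

Adding amplitudes of order $t$ on these states reduces the residual to $O(t^2)$. The remaining error in $c_{\rm ex}$ is at most $O(t^2/\Gamma)=O(t^{1/2})$. Hence, uniformly on $t\mathcal D$,

$$
c_{\rm ex}=c(\mathbf P/t)+O(t^{1/2}),\qquad \Sigma_{\rm ex}=t\,\Sigma(0,\mathbf P/t)+O(t^{3/2}).
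$$

In Eq. (S1), the decay of $\alpha_{\mathbf 0}$ changes $\tilde\eta$ by $O(t^{3/2})$. The terms $a_{\rm bg}$ and $E$ change it by $O(t^2)$. Equation (9) follows.

### IV. Formulas for the four-beam examples

For the series scheme $\alpha$-$e_1$-$\beta_1$-$e_2$-$\beta_2$, let the couplings be $\Omega_1,\Omega_1',\Omega_2,\Omega_2'$. Take zero one-photon detunings, and two-photon detunings $\delta_l=l(\delta+2k_LP_x/M)$.

We work to leading order in the small ratios $\delta_l/\Omega$. The equations for $e_1$ and $e_2$ fix the weights $w_1=(\Omega_1/\Omega_1')^2$ and $w_2=w_1(\Omega_2/\Omega_2')^2$. The equations for $\beta_1$ and $\beta_2$ then fix the excited amplitudes, giving

$$
{\rm Re}\,\Sigma=w_1\delta_1+w_2\delta_2,\qquad
{\rm Im}\,\Sigma=-\frac\gamma2\left[\frac{({\rm Re}\,\Sigma)^2}{\Omega_1^2}+\frac{(w_2\delta_2)^2}{w_1\Omega_2^2}\right].
\tag{S13}
$$

Take $\Omega_1=\Omega_2=\Omega_\alpha$, $w_1=3$ and $w_2=11$. Then ${\rm Re}\,\Sigma=25\delta_1$ and $|c|^2=14$. Two beams with the same shift have $|c|^2=25$ and only the first loss term. The loss ratio is $1+(22/25)^2/3\approx1.26$.

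For the mirror scheme, take zero two-photon detunings at $P_x=0$, including recoil. Define $u=2k_LP_x|\Delta|/(M\Omega_\beta^2)$ and $A=\Omega_\alpha^2/\Delta$. We neglect the Doppler shift of $\Delta$ and the excited-state weight. To first order in $\gamma$, the two transitions give the shifts $\Sigma_\pm=\pm Au/(1\mp u)$, and

$$
{\rm Re}\,\Sigma=\frac{2Au^2}{1-u^2},\qquad
{\rm Im}\,\Sigma=-\frac{\gamma(\Sigma_+^2+\Sigma_-^2)}{2\Omega_\alpha^2},\qquad
|c|^2=\frac{\Omega_\alpha^2}{\Omega_\beta^2}\,\frac{2(1+u^2)}{(1-u^2)^2}.
\tag{S14}
$$

Our parameters give $k_F=4.55\times10^6\,{\rm m}^{-1}$, $A=-2\pi\times0.94$ MHz and $\nu=2A/3$. At $P_x=\pm2k_F$ we have $|u|=1/2$. Equation (3) then yields Eq. (10).

Both $|{\rm Im}\,a|$ and $\rho$ are largest at this edge, where $|{\rm Im}\,a|\approx2.5a_0$. The loss coefficient is $K_2=8\pi|{\rm Im}\,a|/m$, with $m$ the atomic mass. The lifetime estimate is $1/(K_2n_0)$, with $n_0=k_F^3/6\pi^2$.

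Finally, the ratio of $\rho$ to the slope bound in consequence (i) is $(1+u^2)/(2|u|)$. At the edge it equals $5/4$.
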